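\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short derivation of the LUE structure function]{A short derivation of the Laguerre unitary ensemble structure function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester has shown that the structure function of the Laguerre unitary ensemble is an integral of the spectral density of a Jacobi unitary ensemble. The Jacobi density is a sum of $N$ squares, and we prove the identity one square at a time. Factorising the difference of the squares of two consecutive correlation kernels reduces the problem to the Fourier transform of a single squared Laguerre function. The amplitude of this transform supplies the Jacobi polynomial, and its phase supplies the normalisation. The proof holds for all $N \ge 1$, all Laguerre parameters $a > -1$ and all real wavenumbers, and uses only textbook formulas for orthogonal polynomials.
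\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Spectra of chaotic quantum systems are commonly compared with those of random matrices by means of the structure function, or connected spectral form factor,
\begin{equation}\label{1.1}
S_N(k) = \Big\langle \Big| \sum_{j=1}^N e^{ik\lambda_j} \Big|^2 \Big\rangle
- \Big| \Big\langle \sum_{j=1}^N e^{ik\lambda_j} \Big\rangle \Big|^2, \qquad k \in \mathbb R.
\end{equation}
For an ensemble with unitary symmetry and weight $w$, the average is over the eigenvalue probability density proportional to $\prod_{l=1}^N w(\lambda_l) \prod_{j<l} (\lambda_l - \lambda_j)^2$. The Gaussian, Laguerre and Jacobi unitary ensembles (GUE, LUE, JUE) have the respective weights
$$
e^{-x^2} \ \ (x \in \mathbb R), \qquad x^a e^{-x} \ \ (x > 0), \qquad x^a (1-x)^b \ \ (0 < x < 1),
$$
with $a,b > -1$, and will be labelled by the superscripts $(G)$, $(L)$, $(J)$. Write $\rho_{(1)}$ for the spectral density, which has total mass $N$, and $\rho_{(2)}^T(x,y) = \rho_{(2)}(x,y) - \rho_{(1)}(x)\rho_{(1)}(y)$ for the truncated two-point correlation. Separating the diagonal terms in the first average of (\ref{1.1}) gives
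\begin{equation}\label{1.2}
S_N(k) = N + \iint e^{ik(x-y)} \rho_{(2)}^T(x,y) \, dx\,dy .
\end{equation}

Br\'ezin and Hikami \cite{BH97} discovered that for the GUE this double integral collapses to a single integral of an LUE density,
\begin{equation}\label{1.3}
S_N^{(G)}(k) = \int_0^k t \, \rho_{(1)}^{(L)}(t^2/2) \Big|_{a=0} \, dt .
\end{equation}
Other derivations, and extensions to covariances, are due to Okuyama \cite{Ok19} and Forrester \cite{Fo21a}. Forrester then found that the LUE is related to the JUE in a similar way.

\begin{theorem}[Forrester {\cite[Th.~1.1]{Fo21b}}]\label{T1}
Let $N \ge 1$, $a > -1$ and $k \in \mathbb R$, and take the LUE and JUE with the same $N$ and $a$. Then
\begin{equation}\label{1.4}
- \int_{\mathbb R_+^2} e^{ik(x-y)} \rho_{(2)}^{T,(L)}(x,y) \, dx\,dy
= \int_0^{1/(1+k^2)} \rho_{(1)}^{(J)}(x) \Big|_{b=0} \, dx ,
\end{equation}
or equivalently
\begin{equation}\label{1.5}
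S_N^{(L)}(k) = \int_{1/(1+k^2)}^1 \rho_{(1)}^{(J)}(x) \Big|_{b=0} \, dx .
\end{equation}
\end{theorem}

This makes the LUE one of the few models in which the ramp and plateau can be computed exactly; see \cite{FKLZ22,Sa26,ABO26} for later work on such models. The only proof of Theorem \ref{T1} that we know of is the original one. It starts from a differential identity for the Laguerre correlation kernel, which comes from the matrix differential equations of Tracy and Widom \cite{TW94}. From this it derives a second order partial differential equation for the double Laplace transform of the squared kernel, whose right-hand side is evaluated in terms of hypergeometric functions. The equation is restricted to a line and rewritten by the Pfaff--Kummer transformation. It is then matched with a second differential identity, this time for the Jacobi density \cite{Le04}, and integrated twice.

Our purpose is to give a simpler proof. We keep one idea from \cite{Ok19,Fo21a,Fo21b}: differentiating the transform produces a factor $x-y$, which cancels the denominator in the Christoffel--Darboux formula. The new step is to apply this to the increment of the squared kernel in the matrix size, factorised as
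$$
K_{n+1}^2 - K_n^2 = (K_{n+1} - K_n)(K_{n+1} + K_n).
$$
Each factor can be written in terms of the $n$-th Laguerre function alone. One differentiation in $k$ then yields exactly the $n$-th term of the sum which defines the Jacobi density. Neither of the two differential identities for the kernels is needed, and there is no second order equation or hypergeometric transformation.

Section \ref{S2} lists the classical formulas to be used, and computes the increment and one Fourier transform. Theorem \ref{T1} is deduced in Section \ref{S3.1}. Section \ref{S3.2}, which plays no part in the proof, records two by-products.

\section{Preliminaries}\label{S2}

Let $p_n(x) = \gamma_n x^n + \cdots$, $\gamma_n > 0$, be the orthonormal polynomials for the weight $w$, and put
$$
\psi_n(x) = \sqrt{w(x)} \, p_n(x), \qquad K_n(x,y) = \sum_{j=0}^{n-1} \psi_j(x)\psi_j(y).
$$
The eigenvalues form a determinantal process with kernel $K_N$ \cite[Ch.~5]{Fo10}, so
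\begin{equation}\label{2.1}
\rho_{(1)}(x) = K_N(x,x), \qquad \rho_{(2)}^T(x,y) = - K_N(x,y)^2 .
\end{equation}
With $c_n = \gamma_{n-1}/\gamma_n$, the Christoffel--Darboux formula \cite[\S 3.2]{Sz75} reads
\begin{equation}\label{2.2}
(x-y) K_n(x,y) = c_n \big( \psi_n(x)\psi_{n-1}(y) - \psi_{n-1}(x)\psi_n(y) \big).
\end{equation}
We include $n = 0$ by setting $K_0 = 0$, $c_0 = 0$ and $\psi_{-1} = 0$.

In the Jacobi case with $b=0$ we need only the explicit form and norm of the orthogonal polynomials $R_n(u) := P_n^{(0,a)}(2u-1)$. These are \cite[Eqs.~(4.3.2), (4.3.3)]{Sz75}
\begin{equation}\label{2.3}
R_n(u) = \sum_{j=0}^n \binom{n}{j} \binom{n+a}{j} u^{n-j} (u-1)^j, \qquad
\int_0^1 u^a R_n(u)^2 \, du = \frac{1}{2n+a+1}.
\end{equation}
Hence, by (\ref{2.1}),
\begin{equation}\label{2.4}
\rho_{(1)}^{(J)}(u) \Big|_{b=0} = \sum_{n=0}^{N-1} (2n+a+1) \, u^a R_n(u)^2 .
\end{equation}

From now on $\psi_n$, $K_n$ and $c_n$ refer to the Laguerre weight. The Laguerre polynomials $L_n = L_n^{(a)}$ and their norms are \cite[\S 5.1]{Sz75}
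\begin{equation}\label{2.5}
L_n(x) = \sum_{m=0}^n \binom{n+a}{n-m} \frac{(-x)^m}{m!}, \qquad
h_n := \int_0^\infty x^a e^{-x} L_n(x)^2 \, dx = \frac{\Gamma(n+a+1)}{n!}.
\end{equation}
Thus $\psi_n(x) = (-1)^n h_n^{-1/2} x^{a/2} e^{-x/2} L_n(x)$ and $c_n = \sqrt{n(n+a)}$. The same reference gives the differentiation formula and the three term recurrence,
$$
x L_n' = n L_n - (n+a) L_{n-1}, \qquad (2n+a+1-x) L_n = (n+1) L_{n+1} + (n+a) L_{n-1},
$$
where $L_{-1} = 0$. Twice the first plus the second is
$$
2x L_n' + (a+1-x) L_n = (n+1) L_{n+1} - (n+a) L_{n-1},
$$
which in terms of the $\psi_n$ says
\begin{equation}\label{2.6}
2x\psi_n' + \psi_n = c_n \psi_{n-1} - c_{n+1} \psi_{n+1}.
\end{equation}

The following identity is the key to the proof.

\begin{proposition}\label{P1}
Let $f_n = \psi_n^2$. For $n \ge 0$ and $x,y > 0$,
\begin{equation}\label{2.7}
(x-y) \big( K_{n+1}(x,y)^2 - K_n(x,y)^2 \big) = f_n(x) \, \big( y f_n(y) \big)' - \big( x f_n(x) \big)' \, f_n(y).
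\end{equation}
\end{proposition}

\begin{proof}
Put $g_n = c_n \psi_{n-1} - c_{n+1}\psi_{n+1}$. Adding the cases $n$ and $n+1$ of (\ref{2.2}) gives
$$
(x-y) \big( K_{n+1}(x,y) + K_n(x,y) \big) = \psi_n(x) g_n(y) - g_n(x) \psi_n(y).
$$
Multiply this by $K_{n+1}(x,y) - K_n(x,y) = \psi_n(x)\psi_n(y)$, and note that $\psi_n g_n = (x f_n)'$ by (\ref{2.6}).
\end{proof}

We also need the Fourier transform of $f_n$. This is a classical integral \cite{Ma35}, \cite[\S 6]{HT03}, equivalent to the diagonal case of \cite[Prop.~2.2]{Fo21b}. To keep the proof self-contained we evaluate it here, by the standard method of rescaling and using orthogonality (cf.~\cite[\S 6]{HT03}).

\begin{proposition}\label{P2}
For ${\rm Re} \, s < 1$,
\begin{equation}\label{2.8}
F_n(s) := \int_0^\infty e^{sx} f_n(x) \, dx = (1-s)^{-(2n+a+1)} \sum_{j=0}^n \binom{n}{j} \binom{n+a}{j} s^{2j},
\end{equation}
with the principal branch of the power. In particular, for real $k$ and $u = 1/(1+k^2)$,
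\begin{equation}\label{2.9}
\hat f_n(k) := F_n(ik) = u^{(a+1)/2} R_n(u) \, e^{i(2n+a+1) \arctan k}.
\end{equation}
\end{proposition}

\begin{proof}
We use the multiplication formula
$$
L_n(\mu y) = \sum_{j=0}^n \binom{n+a}{j} \mu^{n-j} (1-\mu)^j L_{n-j}(y).
$$
To check it, compare coefficients of $y^m$ using (\ref{2.5}). Since $\binom{n+a}{j}\binom{n+a-j}{n-m-j} = \binom{n+a}{n-m}\binom{n-m}{j}$, what remains is the binomial expansion of $(\mu + (1-\mu))^{n-m} = 1$.

Both sides of (\ref{2.8}) are analytic for ${\rm Re} \, s < 1$, so we may take $s$ real. Substitute $x = \mu y$ with $\mu = 1/(1-s)$, so that $1 - \mu = -s\mu$. The multiplication formula and orthogonality give
$$
F_n(s) = \frac{\mu^{a+1}}{h_n} \int_0^\infty y^a e^{-y} L_n(\mu y)^2 \, dy
= \mu^{2n+a+1} \sum_{j=0}^n \binom{n+a}{j}^2 \frac{h_{n-j}}{h_n} \, s^{2j}.
$$
This is (\ref{2.8}), because $\binom{n+a}{j} h_{n-j}/h_n = \binom{n}{j}$.

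For $s = ik$ we have $s^2 = (u-1)/u$, so by (\ref{2.3}) the sum in (\ref{2.8}) equals $u^{-n} R_n(u)$. As $1 - ik = u^{-1/2} e^{-i \arctan k}$, we obtain (\ref{2.9}).
\end{proof}

\section{The structure function and related quantities}\label{S3}

\subsection{Proof of Theorem \ref{T1}}\label{S3.1}

Define
$$
T_n(k) = \int_{\mathbb R_+^2} e^{ik(x-y)} K_n(x,y)^2 \, dx\,dy .
$$
Then $T_0 = 0$, and $T_N(k)$ is the left-hand side of (\ref{1.4}). Since $K_n(x,y)^2$ is a polynomial times $(xy)^a e^{-x-y}$, we may differentiate under the integral sign, which inserts a factor $i(x-y)$.

Both $f_n$ and $(x f_n)'$ are polynomials times $x^a e^{-x}$. Because $a > -1$ they are integrable, and $x f_n(x)$ vanishes at $0$ and at $\infty$. Integration by parts therefore gives
$$
\int_0^\infty e^{ikx} \big( x f_n(x) \big)' \, dx = -ik \int_0^\infty e^{ikx} x f_n(x) \, dx = -k \hat f_n'(k).
$$
Multiply (\ref{2.7}) by $i e^{ik(x-y)}$ and integrate. The variables separate, and by the last formula and its complex conjugate
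\begin{equation}\label{3.1}
T_{n+1}'(k) - T_n'(k) = ik \Big( \hat f_n' \, \overline{\hat f_n} - \hat f_n \, \overline{\hat f_n'} \Big)
= -2k \, {\rm Im} \Big( \overline{\hat f_n} \, \hat f_n' \Big).
\end{equation}

By (\ref{2.9}), $\hat f_n = r e^{i\theta}$ with the smooth real functions $r = u^{(a+1)/2} R_n(u)$ and $\theta = (2n+a+1)\arctan k$. The imaginary part in (\ref{3.1}) is thus ${\rm Im}\,(r r' + i r^2 \theta') = r^2 \theta'$. Now $\theta' = (2n+a+1) u$ and $du/dk = -2k u^2$, so
\begin{equation}\label{3.2}
T_{n+1}'(k) - T_n'(k) = (2n+a+1) \, u^a R_n(u)^2 \, \frac{du}{dk}.
\end{equation}
Summing over $n = 0, \dots, N-1$ and comparing with (\ref{2.4}),
$$
T_N'(k) = \rho_{(1)}^{(J)}(u) \Big|_{b=0} \, \frac{du}{dk}.
$$

By (\ref{1.2}) we have $S_N^{(L)} = N - T_N$, and by (\ref{1.1}) this vanishes at $k = 0$, where $u = 1$. Integrating from $0$ to $k$ proves (\ref{1.5}). Subtracting (\ref{1.5}) from $N = \int_0^1 \rho_{(1)}^{(J)}(x) \, dx$ proves (\ref{1.4}). \qed

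\subsection{The covariance, and the Gaussian case}\label{S3.2}

For the GUE, (\ref{1.3}) extends to a single integral for the covariance of two exponential linear statistics \cite{Ok19,Fo21a}. It is noted in \cite[\S 3.2]{Fo21b} that the second order equation stood in the way of such an extension for the LUE. Proposition \ref{P1} leads to a first order equation, which can be integrated at once.

\begin{proposition}\label{P3}
With $F_n$ given by (\ref{2.8}), let
$$
H_N(s,t) = \sum_{n=0}^{N-1} \big( s F_n'(s) F_n(t) - t F_n(s) F_n'(t) \big).
$$
Let $A = \sum_{j=1}^N e^{s\lambda_j}$ and $B = \sum_{j=1}^N e^{t\lambda_j}$, where $s$, $t$ and $s+t$ have real part less than $1$. Then for the LUE
\begin{equation}\label{3.3}
\langle AB \rangle - \langle A \rangle \langle B \rangle = \int_0^t H_N(s+t-\tau, \tau) \, d\tau ,
\end{equation}
the integral being along the line segment from $0$ to $t$.
\end{proposition}

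\begin{proof}
By (\ref{2.1}), the left-hand side is
$$
C(s,t) = \int_0^\infty e^{(s+t)x} K_N(x,x) \, dx - \int_{\mathbb R_+^2} e^{sx+ty} K_N(x,y)^2 \, dx\,dy .
$$
The operator $\partial_t - \partial_s$ annihilates the first term. Summing (\ref{2.7}) over $n$ and using $\int_0^\infty e^{sx} (x f_n)' \, dx = -s F_n'(s)$, we get
$$
(\partial_t - \partial_s) C(s,t) = \int_{\mathbb R_+^2} e^{sx+ty} (x-y) K_N(x,y)^2 \, dx\,dy = H_N(s,t).
$$
The allowed set of pairs $(s,t)$ is convex and contains $(s+t,0)$. At that point $C$ vanishes, since $B$ is constant. Integrating from $(s+t,0)$ to $(s,t)$ gives (\ref{3.3}).
\end{proof}

\begin{remark}
1.~The integrand in (\ref{3.3}) is an explicit sum of $N$ terms. We do not claim that it reduces to a Jacobi kernel when $s + t \ne 0$. \\
2.~The same steps prove (\ref{1.3}). For the weight $e^{-x^2}$ the Hermite functions satisfy $c_n \psi_{n-1} - c_{n+1}\psi_{n+1} = \psi_n'$, so (\ref{2.7}) holds with $\frac12 f_n'$ in place of $(x f_n)'$. The right-hand side of (\ref{3.1}) then becomes $-k |\hat f_n(k)|^2$. Inserting the classical transform $\hat f_n(k) = e^{-k^2/4} L_n^{(0)}(k^2/2)$ and summing over $n$ gives
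$$
\frac{d}{dk} S_N^{(G)}(k) = k \, e^{-k^2/2} \sum_{n=0}^{N-1} L_n^{(0)}(k^2/2)^2 = k \, \rho_{(1)}^{(L)}(k^2/2) \Big|_{a=0}.
$$
\end{remark}

\end{document}
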